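\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the tangency law for discontinuity induced bifurcations of non-hyperbolic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a fold, flip, or Neimark-Sacker bifurcation occurs on a discontinuity boundary, the invariant set that it creates reaches the boundary along a curve quadratically tangent to the smooth bifurcation curve. We give a short proof of this theorem of Colombo and Dercole, under their hypotheses. One lemma on the maximum of the boundary function settles all three cases and yields a common formula for the quadratic coefficient. The fold and the flip need no normal form. In the Neimark-Sacker case, a comparison of two points replaces the invariant curve theorem and also proves that the grazing curve is unique. Three elementary maps illustrate the formula.
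\end{abstract}

\section{Introduction}

This paper concerns the codimension-two points at which a limit cycle of a nonsmooth system loses hyperbolicity just as it reaches a discontinuity boundary. They arise in piecewise smooth, impacting, and hybrid models \cite{dB}, and form type II in the classification of \cite{Kow}. Knowing which curves leave such a point, and in which directions, tells a continuation algorithm where to look for them.

Colombo and Dercole \cite{CD} found the part of the answer that does not depend on the dynamics beyond the boundary. The smooth bifurcation creates a \emph{secondary set} of the Poincar\'e map: two fixed points, a period-two cycle, or a closed invariant curve. This set collides with the boundary along a curve that is quadratically tangent to the smooth bifurcation curve. For continuous piecewise smooth maps, Simpson and Meiss \cite{SM} proved the flip case by expanding both curves to second order and subtracting. See also the monograph \cite{Si10} and the review in \cite[Sect.~5]{Si24}.

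The proof in \cite{CD} is carried out separately for each case. The map is put in normal form, the boundary is carried through the changes of variable and parameter, and its signed distance from the origin is differentiated. In the Neimark-Sacker case this requires a study of the nearest boundary point. The invariant curve is supplied by the Neimark-Sacker theorem and then confined to an annulus. The annulus gives the asymptotics, but leaves open whether the curve might reach the boundary, retreat, and reach it again. Uniqueness of the grazing curve is attributed in \cite{CD} to the elliptical shape of the invariant curve, without further argument.

We never locate the boundary. We evaluate the function that defines it on the secondary set and take the maximum, which increases strictly with the amplitude of the set and so has one zero. This single computation gives the curve, its coefficient, its uniqueness, and the regions on its two sides, in all three cases. It requires only a growth law for the secondary set. For the fold and the flip, the law comes from one scalar equation. For the invariant curve we prove it directly, without the Neimark-Sacker theorem or a fixed point argument in a function space. Beyond calculus, we quote only the centre manifold reduction and the cubic Neimark-Sacker normal form, both of which are needed to state the hypotheses.

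The theorem, its explanation by square-root growth, and the parameters used for the flip and Neimark-Sacker cases are from \cite{CD}. Factoring the second iterate at a flip is standard, and a version of it appears in \cite{SM}. The scaling in Sect.~\ref{sec:ns} is that of the classical invariant curve proofs \cite{RT,Lan}. Constructing an invariant manifold from Wa\.zewski's connectedness argument \cite{Waz} and a cone condition is also classical \cite{McG,Jon}. We phrase the cone condition as a maximum principle for pairs of points, in the manner of the doubling of variables \cite{CIL}, and let the two points have different parameter values.

Section~\ref{sec:frame} states the theorem and proves the common lemma. Sections~\ref{sec:fold}--\ref{sec:ns} treat the three cases, and Sect.~\ref{sec:ex} gives examples. The appendices contain a routine normalisation and the translation into the notation of \cite{CD}.

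\section{The framework of analysis}
\label{sec:frame}

We use the setting of \cite[Sect.~2]{CD}. A map $z\mapsto F(z,\alpha)$, with $z\in\R^n$ and $\alpha\in\R^2$, describes the system on the side $H(z,\alpha)<0$ of a boundary, where $H$ is smooth. It may be a Poincar\'e map or a discrete-time model. Sets contained in $H<0$ are called \emph{admissible}. The map is smooth up to the boundary, and we fix a smooth extension across it; admissible orbits do not depend on this choice. Smooth means $C^k$ with $k$ sufficiently large, all statements are local, and a superscript $0$ denotes evaluation at the origin.

At $\alpha=0$ the point $z=0$ is fixed and lies on the boundary. Its multipliers on the unit circle are simple and consist of $1$ (fold), $-1$ (flip), or a pair $\lambda,\bar\lambda$ (Neimark-Sacker, NS). By the centre manifold theorem \cite{Io,Kuz}, there is a smooth family of locally invariant manifolds, tangent at the origin to the critical eigenspace, containing all invariant sets that lie sufficiently near $z=0$. Let $f(u,\alpha)$ and $h(u,\alpha)$ be the restrictions of $F$ and $H$ to it. Here $u\in\R$ for the fold and the flip, and $u\in\R^2$ in the NS case.

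By the implicit function theorem, a parameter-dependent translation of $u$ gives $f(0,\alpha)=0$ in the flip and NS cases. For a fold with $f^0_{uu}\ne0$ we arrange instead that $f_u(0,\alpha)=1$. In every case we then put
\[
\beta_2=h(0,\alpha),
\]
and define $\beta_1$, the constants $a$ and $\eta$, and the secondary set $K_\beta$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
 & $\beta_1$ & $a$ & $\eta$ & $K_\beta$\\
\hline
fold & $f(0,\alpha)$ & $\frac12f^0_{uu}$ & $|h^0_u|$ & pair of fixed points\\
flip & $-f_u(0,\alpha)-1$ & $-\frac14(f^0_{uu})^2-\frac16f^0_{uuu}$ & $|h^0_u|$ & period-two cycle\\
NS & $|\lambda(\alpha)|-1$ & $\operatorname{Re}c^0$ & $2|h^0_uq^0|$ & closed invariant curve around $0$\\
\hline
\end{tabular}
\end{center}
In the last row, $q$ and $c$ are the eigenvector and the cubic coefficient of the normal form \eqref{eq:nf}, so that $a$ is the first Lyapunov coefficient. The hypotheses of \cite{CD} are these.
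\begin{itemize}
\item[(i)] The smooth bifurcation is generic: $a\ne0$, $d\beta_1(0)\ne0$, and, in the NS case, $(\lambda^0)^j\ne1$ for $j=1,\dots,4$.
\item[(ii)] The boundary is transverse to the centre manifold: $h^0_u\ne0$, that is, $\eta>0$.
\item[(iii)] Along the smooth bifurcation curve $\beta_1=0$, the non-hyperbolic fixed point $u=0$ passes through the boundary with nonzero speed.
\end{itemize}
Condition (iii) says that $\beta_2$ has nonzero derivative along $\beta_1=0$. Hence $\beta=(\beta_1,\beta_2)$ can replace $\alpha$ as the parameter.

\begin{theorem}[Colombo and Dercole]
\label{thm}
Assume (i)--(iii). Near the origin, the secondary set exists exactly when $a\beta_1<0$, and is then unique. There is a continuous function
\begin{equation}
\label{eq:law}
\Gamma(\beta_2)=-\frac{a}{\eta^2}\,\beta_2^2+O(|\beta_2|^3),
\end{equation}
smooth in the fold and flip cases, such that for small $\beta$ with $a\beta_1<0$:
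\begin{itemize}
\item[(a)] if $|\beta_1|<|\Gamma(\beta_2)|$, then $\beta_2h>0$ on $K_\beta$;
\item[(b)] if $\beta_1=\Gamma(\beta_2)$, then $\beta_2h\ge0$ on $K_\beta$, and $h$ vanishes on part, but not all, of $K_\beta$;
\item[(c)] if $|\beta_1|>|\Gamma(\beta_2)|$, then $h$ takes both signs on $K_\beta$.
\end{itemize}
Thus $K_\beta$ collides with the boundary along the single curve $\beta_1=\Gamma(\beta_2)$, which is quadratically tangent to the smooth bifurcation curve.
\end{theorem}

Each case is proved in three steps. The first writes the map in a convenient coordinate $v$, with $v=0$ at $u=0$ and $\|h_v^0\|=\eta$. For the fold and the flip, simply $v=u$. The second establishes the first sentence of the theorem and the following \emph{growth law}: for $\beta_1=-a\eps^2$, $\eps>0$,
\[
K_\beta=\{r(\omega,\eps,\beta_2)\,\omega:\|\omega\|=1\},
\]
where $r$ is continuous for $\eps\ge0$, vanishes at $\eps=0$, and satisfies, uniformly,
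\begin{equation}
\label{eq:growth}
\frac{r(\omega,\eps,\beta_2)-r(\omega,\eps',\beta_2)}{\eps-\eps'}=1+O(\eps+|\beta_2|),\qquad 0\le\eps'<\eps.
\end{equation}
In dimension one the unit vectors are $\omega=\pm1$. The third step brings in the boundary and is common to all cases.

\begin{lemma}
\label{lem}
The growth law implies that there is a continuous function $\Gamma$ satisfying \eqref{eq:law} and (a)--(c).
\end{lemma}

\begin{proof}
Let $g(\omega,\eps)=h(r\omega,\beta)$, suppressing the dependence on $\beta_2$. Then $g(\omega,0)=\beta_2$. We have $r=O(\eps)$, and $\beta_1$ changes by $O(\eps)(\eps-\eps')$ between $\eps'$ and $\eps$. The mean value theorem and \eqref{eq:growth} therefore give
\begin{equation}
\label{eq:slope}
\frac{g(\omega,\eps)-g(\omega,\eps')}{\eps-\eps'}=h_v^0\omega+O(\eps+|\beta_2|).
\end{equation}
Restrict to $\eps,|\beta_2|\le\eps_0$, with $\eps_0$ so small that the error is less than $\eta/3$ in modulus. Taking $\eps'=0$, we find
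\begin{equation}
\label{eq:max}
M(\eps):=\max_\omega g(\omega,\eps)=\beta_2+\eps\bigl(\eta+O(\eps+|\beta_2|)\bigr),
\end{equation}
with the same bound on the error. We also see that any $\omega$ attaining the maximum at some $\eps>0$ has $h_v^0\omega>\eta/3$. By \eqref{eq:slope}, $g(\omega,\cdot)$ is strictly increasing for every such $\omega$. Hence $M$ is strictly increasing.

For small $\beta_2\le0$ we have $M(0)\le0<M(\eps_0)$, so $M$ has exactly one zero $\eps_*(\beta_2)$. It depends continuously on $\beta_2$, because $M$ is jointly continuous. Equation \eqref{eq:max} gives first $\eps_*=O(|\beta_2|)$ and then $\eps_*=|\beta_2|/\eta+O(\beta_2^2)$. Moreover, $\min_\omega g<\beta_2\le0$ for $\eps>0$, by \eqref{eq:slope}. With $\Gamma=-a\eps_*^2$, statements (a), (b), and (c) are thus the cases $M<0$, $M=0$, and $M>0$. For $\beta_2\ge0$, apply the same argument to $-g$.
\end{proof}

\section{Case I: Border-fold bifurcation}
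\label{sec:fold}

Since $f(0,\beta)=\beta_1$ and $f_u(0,\beta)=1$, Taylor's formula turns the fixed point equation into
\begin{equation}
\label{eq:scalar}
\beta_1+au^2A(u,\beta)=0,\qquad A\text{ smooth},\quad A^0=1
\end{equation}
(first step). There is no root for $a\beta_1>0$, and only $u=0$ for $\beta_1=0$. For $\beta_1=-a\eps^2$ the equation reads
\[
u\sqrt{A(u,-at^2,\beta_2)}=t,\qquad t=\pm\eps.
\]
The implicit function theorem gives a unique smooth solution $u=U(t,\beta_2)$, with $U(0,\beta_2)=0$ and $U_t^0=1$. So the growth law holds with $r=\omega U(\omega\eps,\beta_2)$ (second step), and Lemma~\ref{lem} applies (third step).

The collision equation $h(U(t,\beta_2),-at^2,\beta_2)=0$ has $t$-derivative $h_u^0\ne0$ at the origin. Its solution $t=-\beta_2/h_u^0+O(\beta_2^2)$ is smooth, and hence so is $\Gamma=-at^2$. This proves Theorem~\ref{thm} for the fold.

The bifurcation diagram can now be read off. The fold is admissible on the half-axis $\beta_1=0$, $\beta_2<0$. Between this half-axis and the graph of $\Gamma$ both fixed points are admissible. In region (c) exactly one is, and in the remaining open regions there is none. Since $t$ changes sign with $\beta_2$, the two halves of the graph are the border collisions of the two different fixed points. The colliding point has multiplier $1+2at(1+o(1))$, so it is stable within the centre manifold on the half where $a\beta_2/h_u^0>0$.

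\section{Case II: Border-flip bifurcation}
\label{sec:flip}

Write $f=\lambda u+c_2u^2+c_3u^3+O(u^4)$, where $\lambda=-1-\beta_1$ and $c_2,c_3$ depend on $\beta$. Composing $f$ with itself gives
\[
\frac{f(f(u,\beta),\beta)-u}{u}=\beta_1\,(2+\beta_1-\lambda c_2u)+u^2E(u,\beta),
\]
with $E$ smooth and $E^0=-2\bigl((c_2^0)^2+c_3^0\bigr)=2a$. The only fixed point near the origin is $u=0$, so the nonzero roots of the right-hand side are the points of period two. Dividing by the factor in parentheses, which equals $2$ at the origin, produces \eqref{eq:scalar} (first step). The second and third steps, and the smoothness of $\Gamma$, are then exactly as in Sect.~\ref{sec:fold}. This proves Theorem~\ref{thm} for the flip.

The fixed point is admissible for $\beta_2<0$. Its border collision curve $\beta_2=0$ is transverse to the flip curve $\beta_1=0$, $\beta_2<0$. The period-two cycle is admissible precisely between the flip curve and the half $\beta_2<0$ of the graph of $\Gamma$, which is its border collision curve. On the other half, by (b), one of its points lies beyond the boundary. Its multiplier is $1+4au^2(1+o(1))$, so it is stable within the centre manifold when $a<0$ and unstable when $a>0$.

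\section{Case III: Border-Neimark-Sacker bifurcation}
\label{sec:ns}

After inverting the map if $a<0$, and rescaling, we may assume that $a=1$ and that the normal form, in polar coordinates $v=\rho e^{i\varphi}$, is
\begin{equation}
\label{eq:polar}
\rho^+=\rho+\rho(\beta_1+\rho^2)+\rho^4R,\qquad
\varphi^+=\varphi+\theta(\beta)+b(\beta)\rho^2+\rho^3S
\end{equation}
(first step, see Appendix~\ref{app:nf}). A superscript $+$ denotes the value after one iteration, and $R,S$ are smooth in $(\rho,\varphi,\beta)$ up to $\rho=0$. Fix a bound $N>0$ for $4|R|$, and work in a small disc $\rho<\rho_0\le1/N$. Orbits are followed only while they remain in this disc. For $\beta_1\ge0$ we have $\rho^+>\rho$ whenever $\rho>0$, so there is no closed invariant curve. For the second step, let $\beta_1=-\eps^2$ with $\eps>0$ small.

\subsection*{An invariant set that meets every ray}

Put $y=\rho-\eps$, and let $\mathcal A$ be the annulus $|y|\le N\eps^2$. For small $\eps$, it lies in the punctured disc together with its image and preimage. At any point of the punctured disc with $|y|\ge N\eps^2$, we also have $|y|\le1/N$, and so $\rho^2|R|\le\frac N2(\eps^2+y^2)\le|y|$. At such points,
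\begin{equation}
\label{eq:sign}
\rho^+-\rho=y\rho(\rho+\eps)+\rho^4R\quad\text{has the sign of }y.
\end{equation}

Let $K_\beta$ now denote the set of points whose forward orbit stays in $\mathcal A$. It is compact and is mapped into itself. Any closed invariant curve around $0$ lies in $\mathcal A$, by \eqref{eq:sign} at its points of largest and smallest $\rho$, and therefore lies in $K_\beta$.

On a radial segment across $\mathcal A$, consider the points whose orbits leave $\mathcal A$ inwards, and those whose orbits leave it outwards. By \eqref{eq:sign}, an orbit that has left stays on the same side. The two sets are therefore open and disjoint, and each contains an endpoint. They cannot cover the segment, so $K_\beta$ meets every ray.

\subsection*{Comparison of two points}

Set $\rho=\eps+\eps^2x$, so that $\mathcal A$ becomes $|x|\le N$ for every $\beta$. Then \eqref{eq:polar} reads
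\[
x^+=x+\eps^2P,\qquad \varphi^+=\varphi+\theta+b\eps^2+\eps^3Q,
\]
where
\[
P=x(1+\eps x)(2+\eps x)+(1+\eps x)^4R,\qquad Q=bx(2+\eps x)+(1+\eps x)^3S.
\]
On $|x|\le N$, the functions $P,Q$ and their first derivatives in $(x,\varphi,\eps,\beta_2)$ are bounded, and $P_x=2+O(\eps)\ge1$. Since $\partial_{\beta_1}=-(2\eps)^{-1}\partial_\eps$, the $\beta$-derivatives of $x^+$ and $\varphi^+$ are bounded too.

Take any two small parameter values $\beta,\beta'$ with $\beta_1=-\eps^2<0$ and $\beta_1'=-\eps'^2<0$. For $(x,\varphi)\in K_\beta$ and $(x',\varphi')\in K_{\beta'}$, put
\[
X=|x-x'|,\qquad D=\operatorname{dist}(\varphi-\varphi',2\pi\mathbb Z),\qquad B=\|\beta-\beta'\|.
\]
Iterate each point by its own map. Apply the mean value theorem, first in the state at parameter $\beta$ and then in the parameter, to get
\[
X^+\ge X+\eps^2(X-CD)-CB,\qquad D^+\le D+C\eps^3(X+D)+CB,
\]
with $C\ge1$ independent of the points and parameters. If $8C^2\eps\le1$, the function $\Psi=X-4CD$ consequently satisfies
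\[
\Psi^+-\Psi\ge\tfrac12\eps^2\Psi-5C^2B.
\]
The compact set $K_\beta\times K_{\beta'}$ is mapped into itself, so $\Psi^+\le\Psi$ at a pair where $\Psi$ is largest. Hence $\eps^2\max\Psi\le10C^2B$, that is,
\begin{equation}
\label{eq:two}
\eps^2X\le4C\eps^2D+10C^2B\qquad\text{on all of }K_\beta\times K_{\beta'}.
\end{equation}

With $\beta'=\beta$, this shows that $K_\beta$ meets each ray only once and is a Lipschitz graph $x=\xi(\varphi,\beta)$. A continuous injection of a circle into itself is onto, so $K_\beta$ is a closed invariant curve. It is the only one around $0$, since it contains every such curve.

Its radius $r=\eps+\eps^2\xi$ is continuous by \eqref{eq:two}, and tends to $0$ with $\eps$. With $\varphi'=\varphi$, $\beta_2'=\beta_2$, and $\eps'<\eps$, inequality \eqref{eq:two} gives
\[
|\eps^2\xi(\varphi,\beta)-\eps'^2\xi(\varphi,\beta')|\le(10C^2+N)(\eps^2-\eps'^2)=O(\eps)(\eps-\eps').
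\]
This is \eqref{eq:growth} for $\eps'>0$, and the case $\eps'=0$ follows from $|\xi|\le N$. Lemma~\ref{lem} (third step) completes the proof of Theorem~\ref{thm}. \qed

\medskip
The diagram is that of Sect.~\ref{sec:flip}, with the invariant curve in place of the period-two cycle. The fixed point collides on $\beta_2=0$, and the curve grazes on the half $\beta_2<0$ of the graph of $\Gamma$. By \eqref{eq:sign}, the inverse of \eqref{eq:polar} sends $\mathcal A$ into its interior, and the successive images shrink to $K_\beta$. For the original map, the curve is therefore repelling within the centre manifold when $a>0$ and attracting when $a<0$.

\section{Examples}
\label{sec:ex}

We apply \eqref{eq:law} to three maps with a parameter $\mu$, each valid below a threshold $\ell$.

\subsection*{The quadratic map}
The map $z\mapsto z^2+\mu$, with $H=z-\ell$, has a border-fold point at $(\mu,\ell)=(\frac14,\frac12)$. Here $\beta_1=\mu-\frac14$, $\beta_2=\frac12-\ell$, and $a=\eta=1$. The collision curve is $\mu=\ell-\ell^2$, which is exactly $\beta_1=-\beta_2^2$.

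\subsection*{The logistic map}
The map $z\mapsto\mu z(1-z)$, with $H=z-\ell$, has a border-flip point at $(3,\frac23)$. Here $\beta_1=\mu-3$, $\beta_2=1-1/\mu-\ell$, $a=-9$, and $\eta=1$. The period-two points solve $\mu^2z^2-\mu(\mu+1)z+\mu+1=0$. Setting $z=\ell$ gives $\beta_1(1+\mu\beta_2)=\mu^2\beta_2^2$, so that
\[
\Gamma=9\beta_2^2-27\beta_2^3+O(\beta_2^4).
\]
This agrees with \eqref{eq:law} and shows that the order of the error term cannot be improved in general.

\subsection*{The delayed logistic map}
The map $(z_1,z_2)\mapsto(\mu z_1(1-z_2),z_1)$, with $H=z_1-\ell$, has a border-NS point at $(2,\frac12)$. Here $\beta_1=\sqrt{\mu-1}-1$ and $\beta_2=1-1/\mu-\ell$. For $q^0=(e^{i\pi/3},1)$ one has $\eta=2$ and $a=-2$ \cite[Sect.~4.7]{Kuz}. For $\ell$ slightly above $\frac12$, the invariant curve therefore grazes the threshold at exactly one value of $\mu$ near $2$, namely
\[
\mu=2+(\ell-\tfrac12)^2+O\bigl((\ell-\tfrac12)^3\bigr).
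\]

\section{Concluding remarks}

The three tangencies come from one identity: to first order, the maximum of $h$ on the secondary set is $\beta_2+\eta\sqrt{-\beta_1/a}$. If one quotes the Neimark-Sacker theorem, as in \cite{CD}, and wants only the asymptotics, then Sect.~\ref{sec:ns} can stop at the annulus given by \eqref{eq:sign}, which already implies \eqref{eq:max}. The rest of that section removes the quotation and proves that the grazing curve is unique.

As in \cite{CD}, tangency in the NS case is meant in the sense of the expansion \eqref{eq:law}, and we make no claim about differentiability of the grazing curve away from its endpoint. Orbits that visit the far side of the boundary depend on the class of system and lie outside the theorem.

\appendix

\section{Border-Neimark-Sacker bifurcation: step one}
\label{app:nf}

We use the following algebraic fact \cite[Sect.~4.7]{Kuz}. Let $q(\beta)$ be a smooth eigenvector of $f_u(0,\beta)$ for $\lambda(\beta)$, and suppose that $(\lambda^0)^j\ne1$ for $j=1,\dots,4$. Then a change of variable $u=vq+\bar v\bar q+O(|v|^2)$, $v\in\mathbb C$, smooth in state and parameters, brings $f$ to the form
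\begin{equation}
\label{eq:nf}
v\mapsto\lambda v\,(1+c(\beta)|v|^2)+O(|v|^4).
\end{equation}
The differential $h_v^0$ is $v\mapsto2\operatorname{Re}(v\,h_u^0q^0)$, whose norm is $\eta$.

The local inverse of \eqref{eq:nf} has the same form, with $\lambda^{-1}$ and $-c/|\lambda|^2$ in place of $\lambda$ and $c$. Inversion thus replaces $a$ by $-a$ and $\beta_1$ by $-\beta_1/(1+\beta_1)$, and leaves $\beta_2$, $\eta$, and the invariant curves unchanged. If Theorem~\ref{thm} holds for the inverse with a function $\tilde\Gamma$, it holds for $f$ with $\Gamma=-\tilde\Gamma/(1+\tilde\Gamma)$. So we may assume $a>0$.

By Taylor's formula, at $v=\rho e^{i\varphi}$ we have $v^+=\lambda v(1+c\rho^2+\rho^3W)$, with $W$ smooth in $(\rho,\varphi,\beta)$. Taking modulus and argument gives \eqref{eq:polar}, except that $\rho^3$ appears in $\rho^+$ with the coefficient $|\lambda|\operatorname{Re}c>0$. Multiplying $v$ by the square root of this coefficient makes it $1$ and leaves $a/\eta^2$ unchanged.

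\section{Genericity condition (iii) and the coefficients}

This appendix is not used in the proof. Condition (iii) states that the gradients of $\beta_1$ and $\beta_2$ are independent at $\alpha=0$. For the fold, in the coordinate before translation, these gradients are $f_\alpha^0$ and $h_\alpha^0-h_u^0f_{u\alpha}^0/f_{uu}^0$. In the translated coordinate they are $-f_{u\alpha}^0$ and $h_\alpha^0$ for the flip, and $|\lambda|_\alpha^0$ and $h_\alpha^0$ in the NS case. The three determinants give the three forms of (iii) listed in the appendices of \cite{CD}.

In the flip and NS cases our parameters coincide with those of \cite{CD}, where the asymptotics are written as
\[
\pm\sqrt{s\beta_1}\simeq\sigma_{\beta_2}^0\beta_2
\qquad\text{and}\qquad
\sqrt{-\beta_1/a}\simeq\sigma_{\beta_2}^0\beta_2.
\]
In the first, $s=-\operatorname{sign}a$ and $\sigma_{\beta_2}^0=-\sqrt{|a|}/h_u^0$. In the second, $\sigma_{\beta_2}^0=-1/\eta$. For the fold, \cite{CD} uses other parameters $\hat\beta$ and obtains $\pm(-s\hat\beta_1)^{1/2}\simeq\sigma_{\beta_2}^0\hat\beta_2$ with $s=\operatorname{sign}a$. Here $\hat\beta_1\simeq|a|\beta_1$ and, in the direction of the fold curve, $\sigma_{\beta_2}^0\hat\beta_2\simeq-|a|\beta_2/h_u^0$. On squaring, each of the three relations becomes the leading term of \eqref{eq:law}.

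\end{document}
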